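\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\dA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A gap theorem for induced subgraphs of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma(m,f)$ be the upper limit, as $n\to\infty$, of the proportion of integers $e\in[0,\binom n2]$ such that every $n$-vertex graph with $e$ edges has an induced subgraph with $m$ vertices and $f$ edges. Improving a theorem of Erd\H{o}s, F\"uredi, Rothschild and S\'os, He, Ma and Zhao proved that $\sigma(m,f)\le\frac12$, apart from five pairs with $\sigma(m,f)=1$. We determine all pairs with $\sigma(m,f)=\frac12$ and show that every remaining pair satisfies $\sigma(m,f)\le\frac13$, which is best possible. We also disprove the conjecture of Erd\H{o}s et al.\ that the upper limit is always a limit. Finally, we answer a question of He, Ma and Zhao by showing that $\max_f\sigma(m,f)$ equals $\frac12$ for almost all $m$ but does not converge.
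\end{abstract}

\section{Introduction}
Tur\'an's theorem says exactly how many edges force an $n$-vertex graph to contain a clique on $m$ vertices. Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} replaced the clique by an arbitrary induced subgraph with prescribed numbers of vertices and edges. For $m\ge2$ and $0\le f\le\binom m2$, call a graph \emph{$(m,f)$-free} if none of its $m$-vertex induced subgraphs has exactly $f$ edges. Let $S_n(m,f)$ be the set of integers $0\le e\le\binom n2$ for which no $n$-vertex graph with $e$ edges is $(m,f)$-free, and put
\[
s_n(m,f)=|S_n(m,f)|\Big/\binom n2,\qquad \sigma(m,f)=\limsup_{n\to\infty}s_n(m,f).
\]
Throughout, $g=\binom m2-f$. Taking complements shows that $\sigma(m,f)=\sigma(m,g)$.

Let $\dA=\{(2,0),(2,1),(4,3),(5,4),(5,6)\}$. It was proved in \cite{EFRS} that $\sigma=1$ on $\dA$ and $\sigma\le\frac23$ elsewhere. He, Ma and Zhao lowered this bound.

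\begin{thm}[\cite{HMZ}]\label{thm:HMZ}
If $(m,f)\notin\dA$, then $\sigma(m,f)\le\frac12$. Equality holds for infinitely many pairs.
\end{thm}

Their extremal pairs come from a Pell equation, so only $O(\log T)$ of them have $m\le T$. They rest on a lower bound of \cite{EFRS} for pairs with $f=\binom a2=\binom m2-\binom b2=c(m-c)$. Later work has treated pairs for which $S_n(m,f)$ is eventually empty \cite{AW}, and hypergraphs \cite{ABCW,W}. We know of no published improvement of Theorem~\ref{thm:HMZ}.

Our main result finds all cases of equality and shows that there is a gap below them. It involves nine families of graphs. In each family, parts and matchings may be empty, so the family is closed under taking induced subgraphs. We write $E_i(n)$ for the set of edge numbers of the $n$-vertex graphs in the $i$th family. All variables in the table are non-negative integers.

\begin{center}\small
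\begin{tabular}{cll}
$i$&family&elements of $E_i(n)$\\ \hline
1&$K_{x,n-x}$ plus a matching inside a part&$x(n-x)+j$, \ $x+2j\le n$\\
2&$K_{x,n-x}$ minus a matching&$x(n-x)-j$, \ $j\le\min\{x,n-x\}$\\
3&$K_{x,y}$, a disjoint matching, isolated vertices&$xy+j$, \ $x+y+2j\le n$\\
4&disjoint union of $K_{x,y}$ and $K_{z,w}$&$xy+zw$, \ $x+y+z+w=n$\\
5&$K_{x,y,z}$ and isolated vertices&$xy+yz+zx$, \ $x+y+z\le n$\\
6&complete $4$-partite graphs&$\sum_{i<j}x_ix_j$, \ $x_1+\dots+x_4=n$\\
7&$K_{x,y,z}$ plus a matching inside a part&$xy+yz+zx+j$, \ $x+y+z=n$, $2j\le x$\\
8&$K_{x,y,z}$ minus a matching between two parts&$xy+yz+zx-j$, \ $x+y+z=n$, $j\le\min\{x,y\}$\\
9&$K_{x,n-x}$ plus $K_{y,z}$ inside a part&$x(n-x)+yz$, \ $x+y+z\le n$
\end{tabular}
\end{center}
An integer is \emph{triangular} if it has the form $\binom a2$ with $a\ge1$.

\begin{thm}\label{thm:main}
Let $(m,f)\notin\dA$ and $f\le g$. Then $\sigma(m,f)=\frac12$ if $(m,f)=(12,30)$ or if both of the following hold:
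\begin{itemize}
\item[(a)] $f$ and $g$ are triangular, and $f<\lfloor (m-1)^2/4\rfloor$;
\item[(b)] $f\in E_i(m)$ for $1\le i\le 6$, and $g\in E_i(m)$ for $5\le i\le 9$.
\end{itemize}
In all other cases $\sigma(m,f)\le\frac13$.
\end{thm}

Thus $\sigma$ takes no value in $(\frac13,\frac12)$. The pairs $(3,0)$, $(7,6)$ and $(9,15)$ satisfy (a) and (b), and in the last one $f$ is not of the form $c(m-c)$. Condition (b) is often automatic. For instance, if $m$ is large and odd and $0.45\le 2f/m^2\le0.49$, then $\sigma(m,f)=\frac12$ precisely when $f$ and $g$ are triangular (see Section~\ref{sec:many}). The next result counts the extremal pairs and shows that the constant $\frac13$ is sharp.

\begin{thm}\label{thm:count}
The number of pairs with $m\le T$ and $\sigma(m,f)=\frac12$ is $\Theta(T\log T)$. Moreover, infinitely many pairs satisfy $\sigma(m,f)=\frac13$.
\end{thm}

Erd\H{o}s et al.\ \cite{EFRS} conjectured that $s_n(m,f)$ converges for every pair; see also \cite[Section 5]{HMZ}. This is false. Here ``almost all $m$'' refers to natural density.

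\begin{thm}\label{thm:limit}
For almost all $m\equiv2\pmod4$ there is an $f$ such that $s_n(m,f)$ tends to $0$ along odd $n$, to $\frac18$ along $n\equiv2\pmod 4$, and to $\frac1{24}$ along $n\equiv0\pmod4$.
\end{thm}

He, Ma and Zhao \cite[Section 5]{HMZ} left open whether $\max_f\sigma(m,f)$ converges as $m\to\infty$. It does not.

\begin{thm}\label{thm:max}
We have $\max_f\sigma(m,f)=\frac12$ for almost all $m$, and $\max_f\sigma(m,f)\le\frac13$ for infinitely many $m$.
\end{thm}

Several ingredients come from earlier work. The idea of perturbing a clique or a complete bipartite graph by a sparse graph, and the use of Tur\'an- and Ramsey-type theorems for lower bounds, are from \cite{EFRS}. Our treatment of the case $f=g$ follows \cite{HMZ}. Lemma~\ref{lem:structure} is in the spirit of the work of Balogh, Bollob\'as and Weinreich \cite{BBW} on hereditary properties. The link between $E_6(n)$ and sums of three squares goes back to Cauchy (see \cite{GP}), and the fact that $E_6(n)$ is almost full for odd $n$ is stated without proof in \cite{HMZ}. Our sieve argument is modelled on that of Iwaniec \cite{I78}.

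Section~2 contains the arithmetic and structural lemmas. Theorem~\ref{thm:main} is proved in Section~3, Theorems~\ref{thm:count} and~\ref{thm:limit} in Section~4, and Theorem~\ref{thm:max} in Section~5. Section~6 lists what remains open.

\section{Preliminaries}
The \emph{size} of a graph is its number of edges. When $n$ is understood, the \emph{density} of an integer $h$, or of an $n$-vertex graph of size $h$, is $2h/n^2$. Let $t_p(m)$ be the size of the $p$-partite Tur\'an graph on $m$ vertices, and let $\tau_p(m)=\binom m2-t_p(m)$. Then $\tau_2(m)=\lfloor(m-1)^2/4\rfloor$ and $\tau_3(m)\ge m(m-3)/6$. Graphs whose vertices can be covered by $p$ cliques have every size from $\tau_p(n)$ to $\binom n2$, and no smaller size. Hence
\begin{equation}\label{eq:turan}
\text{if $f<\tau_p(m)$, then every element of $S_n(m,f)$ has density less than $1/p$.}
\end{equation}

We use the following known facts. For the first three, see \cite[Section 2]{HMZ}.

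\begin{lem}\label{lem:known}
\begin{itemize}
\item[(i)] {\rm(\cite{EFRS})} If $h=\binom a2+p$ with $0\le p<a<m$ and $p\ge m-a$, then $\sigma(m,h)=0$.
\item[(ii)] {\rm(Bennett)} The only solution of $2\binom x2=\binom{y^2}2$ in integers $x,y\ge2$ is $(x,y)=(3,2)$.
\item[(iii)] {\rm(Gauss, Legendre)} A positive integer is a sum of three squares if and only if it is not of the form $4^k(8l+7)$. It is a sum of three coprime squares if it is not $0$, $4$ or $7$ modulo $8$.
\item[(iv)] {\rm(Hecke \cite{He})} The Gaussian primes in a fixed reduced residue class have uniformly distributed arguments. Those in any fixed sector have a positive relative density among all Gaussian primes.
\item[(v)] {\rm(Erd\H{o}s; Bernays)} Only $o(n^2)$ integers have the form $xy$, or the form $x^2+3y^2$, with $x,y=O(n)$.
\end{itemize}
\end{lem}

\subsection{The sets $E_i(n)$}
We need Duke's equidistribution theorem \cite{Du} with a congruence condition at $2$.

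\begin{lem}\label{lem:duke}
Let $D$ be sufficiently large in terms of the non-empty open set $\Omega$ below.
\begin{itemize}
\item[(i)] If $\Omega$ lies in the unit sphere and $D\not\equiv0,4,7\pmod 8$, then $\sqrt D\,\Omega$ contains an integer point $(u,v,w)$. If $D\equiv3\pmod8$, we may prescribe $u+v+w$ to be either $1$ or $3$ modulo $4$.
\item[(ii)] Let $\Omega$ lie in $\{(A,B,C):4AC-B^2=1,\ A>0\}$, and let $(A_0,B_0,C_0)$ be a primitive integer triple with $4A_0C_0-B_0^2=D$. Then $\sqrt D\,\Omega$ contains an integer triple congruent to $(A_0,B_0,C_0)$ modulo $2$.
\end{itemize}
\end{lem}

\begin{proof}
We deduce this from the adelic form of Duke's theorem \cite[Theorem 4.6]{ELMV}, which says the following. Let $\mathbf G$ be the projective unit group of a quaternion algebra over $\Q$. For a sequence of homogeneous toral sets in $\mathbf G(\Q)\backslash\mathbf G(\mathbb A)$ with discriminant tending to infinity, every weak$^*$ limit of their natural measures is a probability measure invariant under the image $\mathbf G(\mathbb A)^+$ of the norm-one group.

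For (i), take the Hamilton quaternions, and let $K$ be the unit group of the profinite completion of the Hurwitz order. Let $\xi=u_0i+v_0j+w_0k$ be primitive of norm $D$. If $D\equiv3\pmod 8$, choose its sign so that $u_0+v_0+w_0$ has the desired residue. Conjugation by $K$ preserves this residue, since it fixes the image of $(1+\xi)/2$ in the residue field $\mathbb F_4$ at $2$. For (ii), take $M_2(\Q)$, let $K$ be the kernel of $\mathrm{GL}_2(\widehat\Z)\to\mathrm{GL}_2(\Z/2)$, and let $\xi=\left(\begin{smallmatrix}B_0&2C_0\\-2A_0&-B_0\end{smallmatrix}\right)$. Conjugation by $K$ preserves the triple modulo $2$. In both cases the reduced norm maps $K$ onto $\widehat\Z^\times$.

Fix a real trace-zero element $\xi_0$ of norm $1$. Choose $y\in\mathbf G(\mathbb R)$ with $\xi=\sqrt D\,y\xi_0y^{-1}$, and let $\mathbf T$ be the centralizer of $\xi$. The toral set $\mathbf T(\Q)\backslash \mathbf T(\mathbb A)y$ has discriminant of order $D$. Put $W=\{x\in\mathbf G(\mathbb R):x\xi_0x^{-1}\in\Omega\}$. By the property of the reduced norm, the $\mathbf G(\mathbb A)^+$-translates of the open set $\mathbf G(\Q)(W\times K)$ cover $\mathbf G(\mathbb A)$. So this set has positive measure for every limit measure. For large $D$ there are therefore $\gamma\in\mathbf G(\Q)$ and $t\in\mathbf T(\mathbb A)$ with $\gamma ty\in W\times K$. The rational element $\gamma\xi\gamma^{-1}$ is $K$-conjugate to $\xi$ and lies in $\sqrt D\,\Omega$, as required.
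\end{proof}

\begin{lem}\label{lem:ranges}
Fix $\eps>0$ and $k_0\ge1$. Let $n$ be sufficiently large, and let $h$ be an integer of density $\rho$.
\begin{itemize}
\item[(i)] If $\eps\le\rho\le\frac12-\eps$, then $h\in E_3(n)$.
\item[(ii)] If $\frac14+\eps\le\rho\le\frac12-\eps$, then $h\in E_4(n)$.
\item[(iii)] If $\eps\le\rho\le\frac23-\eps$, then $h\in E_5(n)$.
\item[(iv)] If $\frac12+\eps\le\rho\le\frac23-\eps$, then $h\in E_7(n)\cap E_8(n)\cap E_9(n)$.
\item[(v)] Put $\Delta(n,h)=3n^2-8h$. If $h\in E_6(n)$, then $\Delta(n,h)$ is a sum of three squares. Conversely, suppose that $\eps\le\rho\le\frac34-\eps$ and that $\Delta(n,h)$ is a sum of three squares not divisible by $4^{k_0}$. Then $h\in E_6(n)$, and all four parts can be given at least two vertices.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take $s=\lceil\sqrt h\rceil$, $u=\lceil\sqrt{s^2-h}\rceil$ and $(x,y)=(s+u,s-u)$. Then $0\le h-xy=O(\sqrt n)$, while $n-x-y$ is linear in $n$.

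For $E_7$ and $E_8$, the triple $(x,y,z)=(s+u,s-u,n-2s)$ has $xy+yz+zx=2sn-3s^2-u^2$. Let $s$ be least with $2sn-3s^2\ge h$, so that $n/8\le s\le n/3+1$. Rounding $u=\sqrt{2sn-3s^2-h}=O(\sqrt n)$ up and down gives values within $O(\sqrt n)$ of $h$ on both sides, which suffices.

For $E_5$ and $E_9$, apply Lemma~\ref{lem:duke}(ii) to a small neighbourhood of $(1,1,1)/\sqrt3$. For $E_5$, take $D=4h$ and solve $(A,B,C)=(x+y,2y,y+z)$. Then $xy+yz+zx=h$, and $x,y,z$ are close to $\sqrt{h/3}$, so their sum is less than $n$. For $E_9$, take $D=4h-n^2$ and solve $(A,B,C)=(y,n-2x,z)$. Then $x(n-x)+yz=h$, and $x+y+z$ is close to $(n+\sqrt{3D})/2$, so it is less than $n$. In both cases the parity of $B$ is forced by $D$, so $x,y,z$ are integers.

For (ii) and (v), substitute
\[
(4x_1,4x_2,4x_3,4x_4)=(n+u+v+w,\ n+u-v-w,\ n-u+v-w,\ n-u-v+w).
\]
Then $\sum x_i=n$ and
\[
8\sum_{i<j}x_ix_j=3n^2-u^2-v^2-w^2,\qquad 8(x_1x_2+x_3x_4)=n^2+u^2-v^2-w^2 .
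\]
The $x_i$ are integers if and only if $u,v,w$ are integers with the parity of $n$ and $4\mid n+u+v+w$. If $n,u,v,w$ are even and one of the two right-hand sides equals $8h$, the last condition is automatic.

The first assertion of (v) is now clear. For the converse, write $\Delta(n,h)=4^kD$ with $4\nmid D$. Apply Lemma~\ref{lem:duke}(i) near $(1,1,1)/\sqrt3$ and multiply the resulting point by $2^k$. If $n$ is even, then $k\ge1$. If $n$ is odd, then $D\equiv3\pmod8$ and we prescribe $u+v+w\equiv-n\pmod4$. So the $x_i$ are integers. They are linear in $n$ because $\Delta(n,h)\le(3-4\eps)n^2$.

For (ii), let $D=8h-n^2$. If $n$ is odd, start from the triple $(1,1,(D+1)/4)$, whose last entry is even. If $n$ is even, start from whichever of $(1,0,D/4)$ and $(1,2,D/4+1)$ has odd last entry. Apply Lemma~\ref{lem:duke}(ii) near $(\frac12,0,\frac12)$ and put $(u,v,w)=(A+C,A-C,\pm B)$. These numbers have the parity of $n$, and $u^2-v^2-w^2=D$. For odd $n$ we choose the sign so that $4\mid n+u+v+w$. Since $D\le(1-4\eps)n^2$, we have $|u|+|v|+|w|<n$, so all $x_i$ are positive.
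\end{proof}

For odd $n$ we have $\Delta(n,h)\equiv3\pmod8$. As $h$ varies, $\Delta(n,h)/4$ runs through the odd integers if $n\equiv2\pmod4$, and through the even integers if $4\mid n$. Let $k_0\to\infty$ in (v) and use Lemma~\ref{lem:known}(iii). It follows that, among the integers with density in a fixed subinterval of $[0,\frac34]$, the proportion lying outside $E_6(n)$ is $\delta_n+o(1)$, where
\begin{equation}\label{eq:delta}
\delta_n=0\ \text{ for odd }n,\qquad \delta_n=\tfrac14\ \text{ for }n\equiv2\!\!\pmod4,\qquad \delta_n=\tfrac1{12}\ \text{ for }4\mid n.
\end{equation}

\subsection{Patterns and their extensions}
A \emph{pattern} of order $k$ is a symmetric $k\times k$ matrix $Q$ with entries in $\{0,1\}$ and distinct rows. A \emph{$Q$-graph} has parts $V_1,\dots,V_k$, and distinct vertices $u\in V_i$ and $v\in V_j$ are adjacent if and only if $Q_{ij}=1$. A \emph{$t$-copy} of $Q$ is an induced $Q$-graph with all parts of size $t$. We identify a graph with its adjacency matrix, so a copy of $K_p$ is an induced complete $p$-partite graph. We also put $P_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $P_1=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.

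The Erd\H{o}s--Stone theorem, Ramsey's theorem and its bipartite version give the following.

\begin{lem}\label{lem:ramsey}
\begin{itemize}
\item[(i)] Fix $\eps>0$, $p\ge2$, $s$ and $t$. Every sufficiently large graph with density at least $1-\frac1{p-1}+\eps$ and no clique of order $s$ contains a $t$-copy of $K_p$.
\item[(ii)] If $s$ is large in terms of $t$, a graph with both a clique and an independent set of order $s$ contains a $t$-copy of $P_0$ or of $P_1$.
\end{itemize}
\end{lem}

An \emph{$s$-extension} of a pattern $Q$ of order $k$ is an induced subgraph of one of three kinds.
\begin{itemize}
\item[(X1)] An $s$-copy of a pattern of order $k+1$ having $Q$ as a principal submatrix.
\item[(X2)] A $Q$-graph together with a vertex $v$ that \emph{splits} one part, meaning that $v$ has $s$ neighbours and $s$ non-neighbours there. Every other part has size $s$ and is complete or anticomplete to $v$.
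\item[(X3)] A $Q$-graph in which adjacency has been switched along a matching of $s$ pairs, all joining $V_i$ to $V_j$ for some fixed $i,j$ (possibly $i=j$). Every part has $s$ unmatched vertices.
\end{itemize}

Suppose that every vertex $v$ of a graph is given a \emph{type} $\theta(v)\in\{0,1\}^k$. Let $V_i$ consist of the vertices whose type is the $i$th row of $Q$, and let $V_0$ consist of the others. For $i\ge1$, call $u\in V_i\setminus\{v\}$ an \emph{exception} for $v$ if its adjacency to $v$ disagrees with $\theta(v)_i$. Outside $V_0$ this relation is symmetric and defines a graph $F$.

\begin{lem}\label{lem:structure}
For $s\ge2$ and $k\ge1$ there is an $L$ with the following property. Let $G$ contain a $(2s^2+3s)$-copy of a pattern $Q$ of order $k$, with parts $A_1,\dots,A_k$. Suppose that $G$ has no $s$-extension of $Q$ of kind (X1) or (X2). Then types can be assigned so that:
\begin{itemize}
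\item[(i)] $A_i\subseteq V_i$ for all $i\ge1$, and $|V_0|\le L$;
\item[(ii)] every vertex has at most $L$ exceptions, and fewer than $s$ in each $A_i$;
\item[(iii)] if more than $L$ edges of $F$ join $V_i$ to $V_j$, then $G$ has an $s$-extension of kind (X3) on these parts.
\end{itemize}
\end{lem}

\begin{proof}
Since (X2) is excluded, every vertex $v$ has fewer than $s$ neighbours or fewer than $s$ non-neighbours in each $A_i$. Let $\theta(v)_i$ record the majority behaviour. Let $R$ be such that any $R$ vertices contain a homogeneous $s$-set, that is, a clique or an independent set of order $s$.

If $R$ vertices of $V_0$ have the same type, take a homogeneous $s$-set among them and delete its exceptions from the sets $A_j$. This yields an extension of kind (X1). So $|V_0|<2^kR$.

Suppose that $v$ has $R$ exceptions in $V_i\setminus A_i$, and take a homogeneous $s$-set $B$ among them. From each $A_j$ delete $v$ and all exceptions for vertices of $B\cup\{v\}$, leaving a set $A_j'$ of size at least $s$. If adjacency inside $B$ agrees with $Q_{ii}$, then $v$ splits $A_i'\cup B$, giving (X2). Otherwise $B$ is a new part, giving (X1). This proves (ii).

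Finally, $F$ has bounded degree. So if it has enough edges joining $V_i$ to $V_j$, then $s$ of them form an induced matching in $F$. Deleting the matched vertices and their exceptions removes at most $2s^2$ vertices from each of $A_1,\dots,A_k$. The matching and the remaining vertices give (X3).
\end{proof}

\begin{lem}\label{lem:few}
Let $Q$ have order $2$, or let $Q$ be $K_3$ or $K_2\cup K_1$. Fix $L'$. The $n$-vertex graphs as in Lemma~\ref{lem:structure} with $e(F)\le L'$ have only $o(n^2)$ different sizes.
\end{lem}

\begin{proof}
Let $x_i=|V_i|$. The size of $G$ equals the size of the $Q$-graph on these parts plus $\sum_i\alpha_ix_i+\beta$, where $\alpha_i=\sum_{v\in V_0}\theta(v)_i$ and $\beta$ are bounded integers. Fix these integers and $|V_0|$, so that $\sum x_i$ is fixed.

For order $2$ there are $O(n)$ values. For $K_2\cup K_1$ the size is a constant plus $(x_1+\alpha_2-\alpha_3)(x_2+\alpha_1-\alpha_3)$. For $K_3$, with $y_i=x_i-\alpha_i$, it is a constant minus $\frac1{12}\big((2y_1-y_2-y_3)^2+3(y_2-y_3)^2\big)$. Now apply Lemma~\ref{lem:known}(v).
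\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In Subsections 3.1 and 3.3 and in the proof of sufficiency, $(m,f)\notin\dA$ and $f\le g$. In particular $m\ge3$.

\subsection{The upper bound}
Assume that $\sigma=\sigma(m,f)>\frac13$. We show that $(m,f)=(12,30)$ or that (a) and (b) hold. By \eqref{eq:turan}, $f\ge\tau_3(m)$.

Suppose that $h\in\{f,g\}$ is not triangular, and write $h=\binom a2+p$ with $1\le p<a<m$. By Lemma~\ref{lem:known}(i), $p\le m-a-1$. Let $I_k$ be the set of the $k$ integers in $[\binom k2,\binom{k+1}2)$.

\begin{claim}\label{clm:constr}
\begin{itemize}
\item[(i)] If $a\ge s(p+1)$, then $S_n(m,h)$ meets $I_k$ only in its first $k/s+O(1)$ elements.
\item[(ii)] If $2p>m-a$, then $S_n(m,h)$ avoids the first $\min\{k,\lfloor (n-k)/2\rfloor\}$ elements of $I_k$.
\end{itemize}
\end{claim}

\begin{proof}
(i) From $K_{k+1}$ delete a forest whose components have at most $s$ vertices, and add isolated vertices. An $m$-set with $u\le a$ vertices in the clique spans fewer than $h$ edges. If $u>a$, it spans at least $\binom{u-1}2+\lceil u/s\rceil-1\ge\binom a2+p+1$ edges. So the graph is $(m,h)$-free. The forest may have any size up to $k+1-\lceil(k+1)/s\rceil$.

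(ii) Take $K_k$, a disjoint matching and isolated vertices. An $m$-set with $u>a$ vertices in the clique spans more than $h$ edges. If $u\le a$, it spans at most $\binom u2+\frac{m-u}2\le\binom a2+\frac{m-a}2<h$ edges.
\end{proof}

If $a\le2p+1$, then $p\le m-a-1$ gives $a\le(2m-1)/3$. We record that
\begin{equation}\label{eq:small}
a\le 2p+1\quad\Longrightarrow\quad h\le\binom a2+m-a-1\le\frac{2(m-2)(m+1)}9 .
\end{equation}

\medskip\noindent\textbf{Case 1: $f\ge\tau_2(m)$.}
Then $f$ and $g$ both lie in $[\tau_2(m),t_2(m)]$. Let $h\in\{f,g\}$ be non-triangular. Claim~\ref{clm:constr}(i) with $s=3$ shows that $a\le3p+2$. If $a\ge2p+2$ and $2p>m-a$, the two parts of the claim give $\sigma\le\int_{1/2}^1(2x-1)\,dx=\frac14$. This leaves two possibilities, in both of which we use $h\ge\tau_2(m)\ge m(m-2)/4$.

First, let $a\le2p+1$. Then \eqref{eq:small} gives $m\le8$. As $m\ge a+p+1$, the pair $(a,p)$ is one of $(2,1)$, $(3,1)$, $(3,2)$, $(4,2)$, $(4,3)$, $(5,2)$. The inequality $h\ge\tau_2(m)$ leaves $(m,h)=(4,2)$, $(5,4)$, $(8,12)$.

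Second, let $2p+2\le a\le3p+2$ and $m\ge a+2p$. Then $a\le(3m+4)/5$ and
\[
h\le\frac{a^2-2a+m}2\le\frac{9m^2+19m-24}{50},
\]
so $m\le12$. Hence $(a,p)$ is one of $(4,1)$, $(5,1)$, $(6,2)$, $(7,2)$, $(8,2)$. This leaves $(m,h)=(6,7)$, $(7,11)$, $(12,30)$.

The complementary pairs of $(4,2)$, $(8,12)$ and $(6,7)$ are $(4,4)$, $(8,16)$ and $(6,8)$. These are non-triangular and are not on the two lists, so all three are excluded. The pair $(5,4)$ lies in $\dA$. Since $11\notin E_3(7)$, Lemma~\ref{lem:ranges}(i) shows that $S_n(7,11)$ has $o(n^2)$ elements of density below $\frac12$. Claim~\ref{clm:constr}(i) with $s=2$ then gives $\sigma(7,11)\le\frac14$. Only $(12,30)$ remains.

Now let $f=\binom a2$ and $g$ both be triangular. From $f\ge\tau_2(m)$ we get $a>\lfloor m/2\rfloor\ge g-f$. Hence $f=g=m(m-1)/4$ and $m\ge4$. If $f\notin E_3(m)$, then the graphs of the third family and their complements are $(m,f)$-free, and $\sigma=0$ by Lemma~\ref{lem:ranges}(i). So $f=xy+j$ with $x+y+2j\le m$. If $x+y<m$, then $xy+j\le(m-1)^2/4<f$. Thus $f=x(m-x)$, that is, $m=(m-2x)^2$. Lemma~\ref{lem:known}(ii) gives $(m,f)=(4,3)\in\dA$, a contradiction.

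\medskip\noindent\textbf{Case 2: $f<\tau_2(m)$.}
By \eqref{eq:turan}, $S_n(m,f)$ is confined to densities in $[0,\frac12]$, and $S_n(m,g)$ to densities in $[\frac12-o(1),1]$. So every non-triangular $h\in\{f,g\}$ has $a\le2p+1$, as otherwise Claim~\ref{clm:constr}(i) gives $\sigma\le\frac14$. Since $g>m^2/4$, it follows from \eqref{eq:small} that $g$ is triangular, say $g=\binom{m-j}2$.

Suppose that $h=f$ is not triangular. Then $2p\le m-a$, as otherwise Claim~\ref{clm:constr}(ii) gives $\sigma\le\int_{1/3}^{1/\sqrt2}(3x-1)\,dx<\frac14$. Hence $a\le(m+1)/2$ and
\[
\frac{m(m-3)}6\le f\le\frac{a^2-2a+m}2\le\frac{(m-1)(m+3)}8 ,
\]
which forces $m\le17$. For $j\ge3$ we have $f\ge3m-6$, which exceeds the upper bound. For $j=2$ the bounds leave only $(13,23)$. For $j=1$ they leave $(5,4)$, $(6,5)$, $(7,6)$ and $(8,7)$. Now $(5,4)\in\dA$, the number $6$ is triangular, $(6,5)$ violates $2p\le m-a$, and $(8,7)$ and $(13,23)$ violate $a\le2p+1$. This proves (a).

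To prove (b), note that if $h\notin E_i(m)$, then the whole $i$th family is $(m,h)$-free, so $S_n(m,h)\cap E_i(n)=\emptyset$. For $x<n/2$, the gap from $x(n-x)$ to $(x+1)(n-x-1)$ has length $n-2x-1$. The set $E_1(n)$ covers at least half of this gap, and $E_2(n)$ covers its last $\min\{x,n-2x-1\}$ integers. Thus $f\notin E_1(m)$ gives $\sigma\le\frac14$, and $f\notin E_2(m)$ gives $\sigma\le\int_0^{1/3}2(1-3x)\,dx=\frac13$. For the other sets, Lemma~\ref{lem:ranges} and \eqref{eq:delta} give the following bounds.
\begin{center}
\begin{tabular}{c|ccccc}
failure&$f\notin E_3\cap E_5$&$f\notin E_4$&$f\notin E_6$&$g\notin E_5\cap E_7\cap E_8\cap E_9$&$g\notin E_6$\\ \hline
$\sigma$ is at most&$0$&$1/4$&$1/8$&$1/3$&$1/4+1/16$
\end{tabular}
\end{center}
All of these contradict $\sigma>\frac13$, so (b) holds.

\subsection{The lower bound}
\begin{claim}\label{clm:star}
Let $p\in\{2,3\}$ and $s\ge m$, and consider an $s$-extension of $K_p$ of kind (X2). If $p=2$, or if $v$ is complete to some unsplit part, it has $m$-vertex induced subgraphs of all sizes from $0$ to $t_p(m)$. Otherwise it has such subgraphs of all sizes from $0$ to $t_3(m-1)$.
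\end{claim}

\begin{proof}
Pass from the empty graph on $m$ vertices to the Tur\'an graph through complete $p$-partite graphs. At each step one vertex moves from a part of some size $x$ to another part, and the size of the graph grows by at most $x-1$.

If $v$ is complete to all unsplit parts, the intermediate sizes are obtained by adding a star inside the shrinking part before the step. If $v$ is anticomplete to exactly one unsplit part, they are obtained after the step, by deleting edges between the moved vertex and its former part. In the remaining case, run the process on $m-1$ vertices and join $v$ to some vertices of the shrinking part.
\end{proof}

\begin{lem}\label{lem:three}
Let $g\in E_i(m)$ for $5\le i\le9$, and let $s\ge m$. There is a $t$ such that the $n$-vertex $(m,g)$-free graphs with a $t$-copy of $K_3$ and no clique of order $s$ have $o(n^2)$ different sizes.
\end{lem}

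\begin{proof}
By Lemmas~\ref{lem:structure} and~\ref{lem:few}, it suffices to exclude all $s$-extensions of $K_3$. In kind (X1), the new part is independent. Since the rows are distinct, it is joined to $0$, $1$ or $3$ old parts, and we use $E_5$, $E_9$ or $E_6$ respectively. Kind (X3) is excluded by $E_7$ and $E_8$. Since $g\in E_5(m)$, either $g$ is the size of a complete tripartite graph on $m$ vertices or $g\le t_3(m-1)$. So Claim~\ref{clm:star} excludes kind (X2).
\end{proof}

\begin{lem}\label{lem:two}
Let $f\le t_2(m)$, let $f\in E_i(m)$ for $1\le i\le5$, and let $s\ge m$. There is a $t$ such that the $n$-vertex $(m,f)$-free graphs with a $t$-copy of $K_2$, no clique of order $s$ and no $s$-copy of $K_4$ have $o(n^2)$ different sizes.
\end{lem}

Note that an $(m,f)$-free graph has no $s$-copy of $K_4$ if $f\in E_6(m)$.

\begin{proof}
Put $s'=2s^2+3s$ and $t=2s'^2+3s'$, and let $G$ be such a graph. By Claim~\ref{clm:star} and the sets $E_1$ and $E_2$,
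\begin{equation}\label{eq:noext}
\text{$G$ has no $s$-extension of $K_2$ of kind (X2) or (X3).}
\end{equation}
If $G$ has no $s'$-extension of $K_2$ of kind (X1) either, then Lemmas~\ref{lem:structure} and~\ref{lem:few} apply. Otherwise $G$ has an $s'$-copy of $Q=K_3$ or $Q=K_2\cup K_1$. By the same two lemmas, it suffices to exclude all $s$-extensions of this $Q$.

In kind (X1) the new part is independent. The four-vertex graphs whose adjacency matrices have distinct rows are $K_4$, $K_3\cup K_1$, $2K_2$, the path, and the triangle with a pendant edge. The first is excluded by assumption, and the next two by $E_5$ and $E_4$. In each of the last two there are two non-adjacent vertices with a common neighbour, and the fourth vertex is adjacent to exactly one of the two. Merging the two corresponding parts contradicts \eqref{eq:noext}.

For $Q=K_3$, extensions of kinds (X2) and (X3) also contradict \eqref{eq:noext}. For $Q=K_2\cup K_1$, with isolated part $V_3$, they do so unless $V_3$ is split or meets the matching. Write $f=xy+j$ with $x+y+2j\le m$ and $j$ minimal. If $j=0$, a copy of $Q$ already contains the required subgraph. Otherwise minimality gives $j<\min\{x,y\}$. We then find $f$ edges on at most $m$ vertices as follows, and add isolated vertices from $V_3$.
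\begin{itemize}
\item In kind (X3), take $K_{x,y}$ and $j$ edges of the matching.
\item If $v$ is anticomplete to $V_1\cup V_2$, take $K_{x,y}$, $v$, and $j$ neighbours of $v$ in $V_3$.
\item If $v$ is complete to exactly one of $V_1$ and $V_2$, take a $K_{x,y}$ containing $v$, and $j$ neighbours of $v$ in $V_3$.
\item If $v$ is complete to $V_1\cup V_2$, take $K_{x-1,y-1}$, $v$, and $j+1$ neighbours of $v$ in $V_3$.
\end{itemize}
This excludes all extensions.
\end{proof}

\noindent\textbf{Sufficiency of (a) and (b).}
When $f$ and $g$ are triangular, $m$-copies of $P_0$ and of $P_1$ contain induced subgraphs with $m$ vertices and $f$ edges. So by Lemma~\ref{lem:ramsey}(ii) there is an $s\ge5m$ such that
\begin{equation}\label{eq:dich}
\text{for every $(m,f)$-free graph $G$, either $G$ or $\overline G$ has no clique of order $s$.}
\end{equation}
Let $G$ be $(m,f)$-free with density in $[\eps,\frac12-\eps]$, and let $n$ be large. In the first case of \eqref{eq:dich}, Lemma~\ref{lem:ramsey}(i) lets us apply Lemma~\ref{lem:two} to $G$. In the second case it lets us apply Lemma~\ref{lem:three} to $\overline G$. Hence all but $o(n^2)$ integers with density in $[\eps,\frac12-\eps]$ belong to $S_n(m,f)$. Together with \eqref{eq:turan}, this gives $s_n(m,f)\to\frac12$.

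\subsection{The pair $(12,30)$}
Here $30=\binom82+2$, so Claim~\ref{clm:constr}(i) with $s=2$ gives $\sigma(12,30)\le\frac12$. For the lower bound, let $G$ be $(12,30)$-free with density in $[\eps,1-\eps]$, and let $s$ be a large constant.

The graph $G$ has no induced $2K_6$, so by Lemma~\ref{lem:ramsey}(i) it has an independent set of order $s$. We have $30=3\cdot9+3=4\cdot8-2=5\cdot6=e(K_{9,1,1,1})$, so $30\in E_i(12)$ for $1\le i\le6$. By Lemma~\ref{lem:two} we may therefore assume, after discarding $o(n^2)$ sizes, that $G$ has a clique of order $s$. Since $30=\binom{12}2-\binom92$, there is no $12$-copy of $P_1$. So $G$ has a $324$-copy of $P_0$, in which the first part is a clique and the second is independent.

Consider the $12$-extensions of $P_0$. In kind (X1), the absence of $2K_6$ and of $P_1$ leaves only an independent new part that is complete to $V_2$ and anticomplete to $V_1$. This contains $K_{5,6}\cup K_1$. In kind (X2), suppose first that $v$ splits $V_1$ and is complete to $V_2$. Take seven vertices of $V_1$, five of them adjacent to $v$, together with $v$ and four vertices of $V_2$. They span $30$ edges. The other three extensions of kind (X2) contain a $12$-vertex graph consisting of $K_8$ and two further edges. So do those of kind (X3) whose matching is not inside $V_1$. All these extensions are therefore excluded.

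Thus Lemma~\ref{lem:structure} applies, and all but $O(1)$ edges of $F$ lie inside $V_1$. By Lemma~\ref{lem:few} we may assume that $e(F)$ exceeds any given constant. In what follows, chosen vertices are supplemented by vertices of $A_1$ and $A_2$ that are not exceptions for them.

Only $O(1)$ vertices have degree at least $2$ in $F[V_1]$. Otherwise $F[V_1]$, having bounded degree, contains an induced $3K_{1,2}$ or $2K_3$. This yields $K_9$ minus six edges together with three isolated vertices, which has size $30$.

Also $V_0=\emptyset$. Indeed, a vertex $v\in V_0$ has type $(1,1)$ or $(0,1)$, and we can choose an induced matching of two edges in $F[V_1]$ that avoids the exceptions for $v$. For type $(1,1)$, take $K_7$ minus two edges, $v$, and four vertices of $V_2$. This gives $19+11=30$ edges. For type $(0,1)$, take $K_8$ minus one edge, $v$, and three vertices of $V_2$. This gives $27+3=30$ edges.

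Consequently $e(G)=\binom k2-j+O(1)$, where $k=|V_1|$ and $0\le j\le k/2$. There are at most $(\frac12+o(1))\binom n2$ such integers. Hence $\sigma(12,30)=\frac12$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proofs of Theorems \ref{thm:count} and \ref{thm:limit}}\label{sec:many}
Call $(m,f)$ \emph{admissible} if $f$ and $g$ are triangular and $0.45\le2f/m^2\le0.49$.

\begin{claim}\label{clm:adm}
An admissible pair with $m$ large satisfies (a), and all conditions in (b) except possibly the two involving $E_6$. For odd $m$ it satisfies these two as well.
\end{claim}

\begin{proof}
Let $x<m/2$ satisfy $x(m-x)\le f<(x+1)(m-x-1)$. Since $f\ge0.225m^2$, we have $x>m/3$. So the gap $m-2x-1$ is smaller than both $x$ and $(m-x)/2$, and $f\in E_1(m)\cap E_2(m)$. The rest follows from Lemma~\ref{lem:ranges}.
\end{proof}

Put $\ell=2m-1$, $\alpha=2a-1$ and $\beta=2b-1$. Then
\begin{equation}\label{eq:gauss}
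\binom a2+\binom b2=\binom m2\quad\Longleftrightarrow\quad\alpha^2+\beta^2=\ell^2+1 .
\end{equation}
Let $\Sigma$ be the sector of arguments $\phi\in(0,\pi/4)$ with $0.46<\cos^22\phi<0.48$. Take $\omega=u+iv\in\Sigma$, where $u$ is odd, $v$ is even and $\gcd(u,v)=1$, and let $N=u^2+v^2$. The condition $\bar\omega\mid\ell+i$ holds for $m$ in exactly one residue class modulo $N$. For such $m$ define $\alpha+i\beta=(\ell+i)\omega/\bar\omega$, so that
\[
N\alpha=(u^2-v^2)\ell-2uv,\qquad N\beta=2uv\ell+u^2-v^2 .
\]
These are odd integers satisfying \eqref{eq:gauss}. For $m$ larger than an absolute constant, $f=(\alpha^2-1)/8$ makes $(m,f)$ admissible. Different $\omega$ give different $f$.

\begin{claim}\label{clm:res}
For almost all $m$, every residue class modulo $4$ contains an $f$ for which $(m,f)$ is admissible.
\end{claim}

\begin{proof}
Fix $v_0\in\{0,2,4,6\}$, and consider the Gaussian primes $\omega\in\Sigma$ with $\omega\equiv1+iv_0\pmod8$. Their norms are distinct rational primes, and $\sum1/N=\infty$ by Lemma~\ref{lem:known}(iv). By the Chinese remainder theorem, for almost all $m$ some such $\bar\omega$ divides $\ell+i$. Modulo $16$ we have $(u^2-v^2)/N\equiv1+4v$ and $2uv/N\equiv2v$, so $\alpha\equiv\ell+2v_0$. As $v_0$ varies, $(\alpha^2-1)/8$ takes all four values modulo $4$.
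\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:count}.}
By Theorem~\ref{thm:main} and \eqref{eq:gauss}, the number of pairs in question is at most a constant times the total number of divisors of $\ell^2+1$ over $\ell\le2T$. This is $O(T\log T)$. Conversely, each $\omega$ as above with $N\le\sqrt T$ gives $\gg T/N$ admissible pairs with $m\in[T/2,T]$ odd. These have $\sigma=\frac12$ by Claim~\ref{clm:adm}. The sum of $1/N$ over these $\omega$ is $\gg\log T$, which proves the first assertion.

For the second, let $k$ be a large even integer, and put
\[
m=27+281k,\qquad f=\binom{16+160k}2,\qquad\text{so that}\quad g=\binom{22+231k}2 .
\]
Then $2f/m^2\to(160/281)^2=0.324\ldots$, so $\sigma(m,f)\le\frac13$ by \eqref{eq:turan}. As $m$ is odd, Lemma~\ref{lem:ranges} gives $g\in E_6(m)$ and $f\in E_i(m)$ for $3\le i\le6$.

Let $\xi=(m-\sqrt{m^2-4f})/2$ and $x=\lfloor\xi\rfloor$. Then $\xi=\lambda k+\lambda'+o(1)$ for constants $\lambda,\lambda'$, where $\lambda=(281-\sqrt{27761})/2$ is irrational. So the fractional part $\{\xi\}$ lies in $[0.66,0.67]$ for infinitely many even $k$. We have $\xi/m\to c=0.20353\ldots$, and $p=f-x(m-x)$ equals $(\{\xi\}+o(1))(1-2c)m$. Since
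\[
\frac{1-3c}{1-2c}<0.66\qquad\text{and}\qquad0.67<\frac{1-c}{2(1-2c)},
\]
we get $m-3x\le p\le(m-x)/2$ for all large such $k$. Hence $f\in E_1(m)\cap E_2(m)$.

Let $G$ be $(m,f)$-free with density in $[\eps,\frac13-\eps]$. Since $g\in E_6(m)$, the graph $\overline G$ has no $m$-copy of $K_4$. So by Lemma~\ref{lem:ramsey}(i) it has a clique of order $s$, where $s$ is as in \eqref{eq:dich}. Then $G$ has no such clique, and Lemma~\ref{lem:two} leaves only $o(n^2)$ possible sizes. Thus $\sigma(m,f)=\frac13$.\qed

\medskip

For even $m$ we shall use the identities
\begin{equation}\label{eq:sum}
\tfrac14\Delta(m,f)=\tfrac34m^2-2f,\qquad \tfrac14\Delta(m,f)+\tfrac14\Delta(m,g)=\tfrac12m(m+2)\equiv0\pmod4 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:limit}.}
By Claim~\ref{clm:res}, for almost all $m\equiv2\pmod4$ there is an admissible pair with $\Delta(m,f)/4\equiv7\pmod8$. Then $\Delta(m,g)/4\equiv1\pmod4$ by \eqref{eq:sum}. By Claim~\ref{clm:adm} and Lemma~\ref{lem:ranges}(v), all conditions in (a) and (b) hold except that $f\notin E_6(m)$. In particular, complete $4$-partite graphs are $(m,f)$-free.

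The sufficiency argument of Subsection~3.2 shows that, apart from $o(n^2)$ sizes, every $(m,f)$-free graph $G$ with density in $[\eps,\frac12-\eps]$ has a $5m$-copy of $K_4$. Let its parts be $A_1,\dots,A_4$. We claim that $G$ is then complete $4$-partite.

Suppose that a vertex $v$ is anticomplete to $d$ parts of an $m$-copy of $K_4$ and complete to the others, where $d\ne1$. Put $m'=m-1+d$ and $h=\binom{m'}2-g$. If $d$ is even, then $m'$ is odd and $\Delta(m',h)\equiv3\pmod 8$. If $d=3$, then $\Delta(m',h)/4=\Delta(m,f)/4+1-m\equiv2\pmod4$. In either case Lemma~\ref{lem:ranges}(v) gives positive integers $y_i$ with $\sum y_i=m'$ and $\sum\binom{y_i}2=g$. Take $v$, together with $y_i-1$ vertices from each part anticomplete to $v$ and $y_i$ vertices from each other part. These $m$ vertices span exactly $g$ non-edges, a contradiction.

If a vertex had $m$ neighbours and $m$ non-neighbours in some $A_i$, two consecutive values of $d$ would be available, which is impossible. So every vertex has a row of $K_4$ as its type, with fewer than $m$ exceptions in each $A_i$.

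Now suppose that $F$ has an edge. Delete its ends and their exceptions from the sets $A_i$. We see that $G$ contains a complete $4$-partite graph with one pair switched and with at least $m$ further vertices in each part. But $\Delta(m,f\pm1)/4\equiv1\pmod4$. So by Lemma~\ref{lem:ranges}(v), both $f-1$ and $f+1$ are sizes of $m$-vertex complete $4$-partite graphs with all parts of size at least $2$. This again yields $m$ vertices spanning $f$ edges. Hence $F$ has no edges, and the claim follows.

Thus, up to $o(n^2)$ integers, $S_n(m,f)$ consists of the integers of density less than $\frac12$ that lie outside $E_6(n)$. By \eqref{eq:delta}, $s_n(m,f)=\delta_n/2+o(1)$.\qed

\section{Proof of Theorem \ref{thm:max}}
For almost all $m$, Claim~\ref{clm:res} provides an admissible pair, which for even $m$ we choose as follows. If $4\mid m$, take $f$ odd. Then $\Delta(m,f)/4$ and $\Delta(m,g)/4$ are both $2$ modulo $4$ by \eqref{eq:sum}. If $m\equiv2\pmod4$, take $\Delta(m,f)/4\equiv3\pmod8$, so that $\Delta(m,g)/4\equiv1\pmod4$. In all cases (a) and (b) hold, by Claim~\ref{clm:adm} and Lemma~\ref{lem:ranges}(v). This proves the first assertion.

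For the second assertion, call a Gaussian integer $\omega$ \emph{bad} if $\cos(8\arg\omega)\le-\frac34$. Call a positive integer \emph{bad} if it is the norm of a bad Gaussian integer. The bad arguments form a proportion $\kappa=\arccos(\frac34)/\pi<0.231$ of the circle.

\begin{claim}\label{clm:bad}
If $m$ is large and $\sigma(m,f)>\frac13$ for some $f$, then $(\ell^2+1)/2$ has a bad divisor $d<\ell$, where $\ell=2m-1$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:turan}, equation \eqref{eq:gauss} has a solution with $\frac13-o(1)\le\alpha^2/(\alpha^2+\beta^2)\le\frac12$. Then $\cos(4\arg(\alpha+i\beta))\le-\frac79+o(1)$. Since $\ell+i$ and $\alpha+i\beta$ have the same norm, we can write $\ell+i=\omega\omega'$ with $\alpha+i\beta$ an associate of $\bar\omega\omega'$. As $\arg(\ell+i)=o(1)$, both $\omega$ and $\omega'$ are bad. Removing the factor $1+i$ from one of them preserves badness. The two norms then have product $(\ell^2+1)/2$, and we take the smaller one.
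\end{proof}

It remains to find infinitely many odd $\ell$ with no such divisor. Let $\varrho(q)$ be the number of roots of $\ell^2+1$ modulo $q$. For a smooth function $\psi$ supported in $[-1,1]$, put
\[
r(q)=\sum_{\ell:\ q\mid\ell^2+1}\psi(\ell/X)-\frac{\varrho(q)}qX\int\psi .
\]
We use the following estimates of Grimmelt and Merikoski, in which $\vartheta=7/64$.

\begin{lem}[{\cite[Theorems 1.4 and 1.5]{GM}}]\label{lem:GM}
Let $\psi_1$ be smooth and supported in $[1,2]$. Suppose that the derivatives of $\psi$ and $\psi_1$ of each fixed order are bounded by $X^{o(1)}$.
\begin{itemize}
\item[(i)] If $1\le D\le K\le X^2$ and $D\le X^{1/2}$, then
\[
\sum_{d\le D}\Big|\sum_{q:\ d\mid q}\psi_1(q/K)r(q)\Big|\ll X^{1/2+o(1)}D(1+X/D^2)^\vartheta .
\]
\item[(ii)] If $N\le M\le X\le MN$, the coefficients $a_u,b_v$ are bounded, and $b_v$ is supported on squarefree integers, then
\[
\sum_{u\sim M}\sum_{v\sim N}a_ub_vr(uv)\ll X^{1/2+o(1)}\Big(M^{1/2}+M^{1/4}N\big(1+X/(M^{1/2}N^2)\big)^\vartheta\Big).
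\]
\end{itemize}
\end{lem}

From now on $\psi\ge0$ is fixed, non-zero and supported in $[\frac12,1]$, and $\eps>0$ is small.

\begin{claim}\label{clm:bilinear}
For coefficients as in Lemma~\ref{lem:GM}(ii),
\[
\sum_{u\le X^{1-\eps}}\ \sum_{v\le X^{1/4-\eps}}a_ub_vr(uv)\ll_\eps X(\log X)^{-3}.
\]
\end{claim}

\begin{proof}
Split the sum into dyadic blocks. Those with $MN\ge X$ contribute $O(X^{1-\eps/3})$ by Lemma~\ref{lem:GM}(ii). Those with $MN<X/\log X$ are negligible, since Poisson summation gives $r(q)\ll_J\varrho(q)(q/X)^J$ for $q\le X$ and every $J$.

In the remaining blocks, cut both ranges into intervals of relative length $X^{-\eps/20}$. Consider one pair of intervals, and let $X'$ be the product of their left endpoints, so that $X/\log X\le X'\le4X$. Fix a smooth $w$ supported in $[-\frac34,\frac34]$ with $\sum_{j\in\Z}w(y+j)=1$. Since the roots are periodic modulo $q=uv$,
\[
\sum_{q\mid\ell^2+1}\psi(\ell/X)=\sum_{q\mid\ell^2+1}w(\ell/q)\sum_{j\in\Z}\psi\big((\ell+jq)/X\big).
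\]
Replacing $q$ by $X'$ in the weight on the right costs $X^{-\eps/20+o(1)}$ for each $q$. The new weight is $W(\ell/X')$, where $W(y)=w(y)\sum_j\psi((y+j)X'/X)$. This function has derivatives $O(\log X)$ and satisfies $X'\int W=X\int\psi$. So Lemma~\ref{lem:GM}(ii) applies with $X'$ and $W$, and gives $O(X^{1-\eps/6})$. There are only $X^{\eps/10+o(1)}$ pairs of intervals, so the total saves a power of $X$.
\end{proof}

Give each odd $\ell$ the weight $\psi(\ell/X)$. Call $\ell$ \emph{rough} if $(\ell^2+1)/2$ has no prime factor below $z=X^{1/3}$.

\begin{claim}\label{clm:window}
The rough $\ell$ for which $\ell^2+1$ has a divisor in $[X^{1-3\eps},X]$ have total weight $O(\eps X/\log X)$. The implied constant is independent of $\eps$.
\end{claim}

\begin{proof}
Fix a smooth $\psi_1\ge0$ supported in $[1,2]$ and equal to $1$ on some interval. It suffices to consider $O(\eps\log X)$ scales $K$, and for each of them to show that the pairs $(\ell,k)$ with $\ell$ rough and $k\mid\ell^2+1$, weighted by $\psi(\ell/X)\psi_1(k/K)$, have weight $O(X/\log^2X)$.

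We sift all pairs $(\ell,k)$ with $k\mid\ell^2+1$ by the primes $p\equiv1\pmod4$ below $X^{1/200}$. Let $d\le X^{1/100}$ be a squarefree product of such primes. Apply inclusion--exclusion according to whether each prime divides $k$ or $(\ell^2+1)/k$. This shows that the pairs with $d\mid\ell^2+1$ have weight
\[
\sum_{[d_1,d_2]=d}\mu\big(\gcd(d_1,d_2)\big)\sum_{q:\ d_1d_2\mid q}\psi_1\Big(\frac q{Kd_2}\Big)\sum_{q\mid\ell^2+1}\psi(\ell/X).
\]
By Lemma~\ref{lem:GM}(i), we may replace the innermost sum by $X\varrho(q)q^{-1}\int\psi$, with total error $O(X^{3/4})$. Moreover
\[
\sum_{q:\ d_1d_2\mid q}\frac{\varrho(q)}{q^s}=\frac{\zeta(s)L(s,\chi_{-4})}{\zeta(2s)}\prod_{p^j\|d_1d_2}\frac{2p^{-js}}{1+p^{-s}} .
\]
Mellin inversion, with the contour moved to $\Re s=\frac23$, shows that the weight is
\[
cX\prod_{p\mid d}\frac{4p-2}{p(p+1)}+O(X^{3/4}),
\]
where $c$ depends only on $\psi$ and $\psi_1$. This is a sieve problem of dimension $2$, and Selberg's upper bound sieve gives $O(X/\log^2X)$.
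\end{proof}

For odd $q$, the odd $\ell$ with $q\mid(\ell^2+1)/2$ have weight $Y\varrho(q)/q+r(2q)$, where $Y=\frac X2\int\psi$. Let $C>0$ be the constant with $\prod_{2<p<y}(1-\varrho(p)/p)\sim Ce^{-\gamma}/\log y$, where $\gamma$ is Euler's constant.

We apply the linear sieve with bilinear remainder \cite[Theorem 1]{I80}. For a sequence of mass $Y'$ with these local densities, sifted by the primes below $(MN)^{1/s}$, it gives
\[
\text{the lower bound }\ \frac{(2C\log(s-1)-O(\eps))Y'}{\log MN}\ \ (2\le s\le4),\qquad
\text{the upper bound }\ \frac{(2C+O(\eps))Y'}{\log MN}\ \ (s=3).
\]
The error consists of $O_\eps(1)$ bilinear forms in the remainders to moduli $uv$. Here $u<M$ and $v<N$ are squarefree products of sifting primes, and the coefficients are bounded and independent of the sequence.

Take $M=X^{1-2\eps}$ and $N=X^{1/4-\eps}$. By Claim~\ref{clm:bilinear}, the rough $\ell$ have weight at least
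\begin{equation}\label{eq:lower}
\Big(\log\frac{11}4-O(\eps)\Big)\frac{8CY}{5\log X}.
\end{equation}

If $\ell$ is rough, a bad divisor $d<X$ of $(\ell^2+1)/2$ is a product of one or two primes, each at least $z$. For such $d\le X^{1-3\eps}$ in a dyadic range $d\sim D$, apply the upper bound with $Y'=Y\varrho(d)/d$, $M=X^{1-2\eps}/D$ and $N=X^{1/4-\eps}$. This is legitimate because $(MN)^{1/3}<z$. The factors $d$ and $u$ are determined by $du$, so Claim~\ref{clm:bilinear} also bounds the errors after summing over $d$.

Give $d$ the weight $\varrho(d)/d$, and write $d=X^t$. Then the primes have limiting density $1/t$ on $[\frac13,1]$, and the products of two primes have limiting density $\log(3t-1)/t$ on $[\frac23,1]$. By Hecke's theorem, a proportion $\kappa$ of the former are bad. A proportion at most $2\kappa$ of the latter are bad, since only the sum and the difference of the two arguments matter. So the rough $\ell$ with a bad divisor $d\le X^{1-3\eps}$ have weight at most
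\begin{align}
&\frac{2CY}{\log X}\left(\kappa\int_{1/3}^1\frac{dt}{t(\frac54-t)}+2\kappa\int_{2/3}^1\frac{\log(3t-1)\,dt}{t(\frac54-t)}+O(\eps)\right)\notag\\
&\qquad\le\Big(\kappa\log11+2\kappa\log2\,\log\frac72+O(\eps)\Big)\frac{8CY}{5\log X}.\label{eq:upper}
\end{align}
Now $\kappa(\log11+2\log2\log\frac72)<0.96$, while $\log\frac{11}4>1$. Choose $\eps$ small. By \eqref{eq:lower}, \eqref{eq:upper} and Claim~\ref{clm:window}, for every large $X$ there is an odd $\ell\in[X/2,X]$ such that $(\ell^2+1)/2$ has no bad divisor below $X$. By Claim~\ref{clm:bad}, $m=(\ell+1)/2$ satisfies $\max_f\sigma(m,f)\le\frac13$.\qed

\section{Concluding remarks}
Theorem~\ref{thm:main} determines $\sigma(m,f)$ whenever it exceeds $\frac13$. We do not determine it for all pairs. Below $\frac13$, several constructions can each cover part of the range, and one has to understand how they overlap. In particular, we do not know the value of $\liminf_{m\to\infty}\max_f\sigma(m,f)$.

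The proof of Theorem~\ref{thm:main} shows that $s_n(m,f)$ converges whenever $\sigma(m,f)=\frac12$. The divergence in Theorem~\ref{thm:limit} is caused by a congruence obstruction, which suggests a corrected form of the conjecture in \cite{EFRS}. Is there, for every pair $(m,f)$, an integer $q$ such that $s_n(m,f)$ converges along each residue class modulo $q$?

\end{document}
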